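\documentclass[onecolumn,prb]{revtex4-2}
\usepackage{bm,amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\s}{\bm{\sigma}}

\begin{document}
\title{Logarithmic phase boundary of diluted hexaferrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the site-diluted Heisenberg model of PbFe$_{12-x}$Ga$_x$O$_{19}$ in which the Ga ions occupy the $12k$ sublattice with an enhanced weight $w$. Simulations have shown that for $w\gtrsim1.4$ magnetic order ends near the point where this sublattice is depleted, at a transition of unidentified character. We prove that the two regimes are separated by $w_*=2/(2-q_*)$, where $q_*$ is a two-dimensional percolation threshold. For $w>w_*$, the critical concentration is exactly $x_c=12/w$, and the ordering temperature obeys $c\,|\ln(x_c-x)|^{-2}\le T_c\le C\,|\ln(x_c-x)|^{-1/2}$ close to $x_c$. The phase boundary therefore reaches zero continuously but more slowly than any power, and the crossover exponent is $\phi=0$. The low-temperature order parameter, in contrast, stays bounded away from zero up to $x_c$. The precise power of the logarithm remains open.
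\end{abstract}

\maketitle

\section{Introduction}

Hexagonal ferrites are widely used ferrimagnets \cite{Pullar} whose order can be weakened by replacing Fe with nonmagnetic Ga. In PbFe$_{12-x}$Ga$_x$O$_{19}$, the ordering temperature $T_c$ falls from about 720\,K to zero near $x=8.6$, close to the percolation threshold of the Fe lattice \cite{Rowley}. Simulations with uniformly distributed vacancies found the percolation law $T_c\sim(x_c-x)^\phi$ with $\phi\approx1.12$ near the end point, but did not reproduce the measured phase boundary \cite{Khairnar}.

Sowadski et al.\ \cite{Sowadski} removed this discrepancy by giving the $12k$ sublattice an enhanced vacancy weight $w$. Their Monte Carlo data match experiment for $w\approx1.25$. They also found two regimes. For $w\lesssim1.4$, the phase boundary ends in a percolation transition. For larger $w$, the critical concentration is numerically close to $12/w$, where the $12k$ sublattice runs out of Fe, and the boundary has a different shape. The nature of this second transition was not determined.

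Available theorems do not settle the question. The infrared bound for Heisenberg magnets \cite{FSS} needs a reflection symmetry that dilution destroys. Order on percolation clusters is known for XY spins \cite{DarioGarban}, through correlation inequalities that do not carry over directly to Heisenberg spins. Exponential decay in the planar Heisenberg model was proved only recently, for the square lattice \cite{OAIplanar,DHY,Li}. For clean layered magnets, scaling arguments and simulations give a $T_c$ inversely proportional to the logarithm of the interlayer coupling \cite{Polyakov,Yasuda}.

Here we solve the second regime up to the power of a logarithm. Without its $12k$ sites, the lattice separates into planar layers. If these still percolate, an arbitrarily small density of $12k$ ions joins them into a three-dimensional ordered magnet. This identifies the dividing weight $w_*$ and gives $x_c=12/w$ exactly for $w>w_*$. We then prove
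\begin{equation}
\frac{c}{|\ln(x_c-x)|^{2}}\le T_c(x)\le\frac{C}{|\ln(x_c-x)|^{1/2}}
\label{eq:main}
\end{equation}
for $x$ close to $x_c$, which excludes both a power law and a jump of $T_c$.

Section \ref{sec:model} defines the model, and Sec.\ \ref{sec:methods} develops the tools. The results are stated and proved in Sec.\ \ref{sec:results} and discussed in Sec.\ \ref{sec:concl}. A percolation construction is deferred to the Appendix.

\section{Model}
\label{sec:model}
\subsection{Site-diluted Heisenberg Hamiltonian}

We use the model of Ref.\ \cite{Sowadski}. Classical unit vectors $\mathbf S_i$ occupy the Fe sites, and antiferromagnetic bonds join the sublattice pairs $2a$--$4f_{\rm IV}$, $2b$--$4f_{\rm VI}$, $12k$--$4f_{\rm IV}$, and $12k$--$4f_{\rm VI}$. Setting $\s_i=-\mathbf S_i$ on the two $4f$ sublattices and $\s_i=\mathbf S_i$ elsewhere gives a ferromagnet,
\begin{equation}
H=-\sum_{e=ij}J_e\,\epsilon_i\epsilon_j\,\s_i\cdot\s_j ,\qquad 0<J_{\min}\le J_e\le J_{\max}.
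\end{equation}
The independent variables $\epsilon_i\in\{0,1\}$ mark the occupied sites.

We freeze the spins outside a box $\Lambda$ of linear size $L$ along $\mathbf e_1$. The ferrimagnetic order parameter is
\begin{equation}
\psi_L=\frac1{|\Lambda|}\sum_{i\in\Lambda}[\epsilon_i m_i]_{\rm dis},\qquad m_i=\langle\sigma^1_i\rangle .
\end{equation}
The system is ordered if $\liminf_L\psi_L>0$ and disordered if $\psi_L\to0$. We do not assume monotonicity in $T$. Our bounds on $T_c$ apply both to the upper end of the ordered interval starting at $T=0$ and to the lower end of the disordered interval extending to $T=\infty$. We define $x_c$ as the supremum of the concentrations with order at some $T>0$.

\subsection{Ga distribution and layer structure}

For a weight $1\le w\le2$ and $0\le x\le12/w$, the Fe occupation probabilities are
\begin{equation}
\delta=1-\frac{wx}{12}\quad(12k),\qquad q=1-\frac{(2-w)x}{12}\quad(\text{all other sublattices}).
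\label{eq:occ}
\end{equation}
Removing the $12k$ sites leaves two kinds of connected layers that alternate along the hexagonal axis.

In the first kind, the $2a$ sites form a triangular lattice, and every triangle carries one $4f_{\rm IV}$ site bonded to its three corners. This is the dice lattice. In the second kind, the $2b$ sites form a triangular lattice, and every second triangle carries two $4f_{\rm VI}$ sites, each bonded to the three corners. This is a honeycomb lattice with one sublattice doubled. A plane of $12k$ sites lies between any two successive layers. Each $12k$ site is bonded to both of these layers and to no other $12k$ site.

Let $q_d$ and $q_h$ be the site percolation thresholds of the two kinds of layers, and set
\begin{equation}
q_*=\min(q_d,q_h),\qquad w_*=\frac{2}{2-q_*}.
\end{equation}
Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $T$, $\delta$, or the volume.

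\section{Methods}
\label{sec:methods}

In this section, the graph is finite and the Gibbs weight is $\exp(\sum_eK_e\s_i\cdot\s_j+\sum_ih_i\sigma_i^1)$ with $K_e,h_i\ge0$. In the application, $K_e=J_e/T$. We regard each contribution to a field, including each bond to a frozen spin, as a \emph{ghost bond} to a spin fixed at $\mathbf e_1$.

\subsection{Correlation inequalities}

Write $\tau_i=\sigma_i^2$ for the second spin component, $\tau(f)=\sum_if_i\tau_i$, and $\chi(f)=\langle\tau(f)^2\rangle$. All moments of the $\tau_i$ are nonnegative by the first Griffiths inequality. A global rotation of the integration variables gives the Ward identity
\begin{equation}
\sum_jh_j\langle\tau_i\tau_j\rangle=m_i\le1 .
\label{eq:ward}
\end{equation}

\begin{lemma}\label{lem:ineq}
(a) $m_i\ge\max(0,1-3\langle\tau_i^2\rangle)$.
(b) $\langle\s_i\cdot\s_j\rangle\ge1-1/K_e$ on every bond $e=ij$, including ghost bonds.
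(c) $\langle e^{t\tau(f)}\rangle\le e^{t^2\chi(f)/2}$ for $f\ge0$ and real $t$.
\end{lemma}

\begin{proof}
Take distinct unit vectors $\mathbf s,\mathbf s'$ with $s^1\ge s'^1$, and let $\mathbf n$ point along $\mathbf s-\mathbf s'$. Given everything except the signs of the $\mathbf n\cdot\s_j$, these signs form an Ising ferromagnet in a nonnegative field. The density of $\s_i$ is therefore at least as large at $\mathbf s$ as at $\mathbf s'$. Thus $\sigma^1_i$ has a nondecreasing density, which is a mixture of uniform laws on intervals $[a,1]$. For such a law, $\langle\sigma^1\rangle=(1+a)/2$ and $1-3\langle\tau^2\rangle=a(1+a)/2$. This proves (a).

For (b), let the ghost spin rotate freely, which does not affect $\s_i\cdot\s_j$. Delete the bond $e$ and fix $\s_j$. By the argument above, $y=\s_i\cdot\s_j$ has a nondecreasing density. Restoring the bond multiplies it by $e^{K_ey}$, so $\langle y\rangle\ge\coth K_e-1/K_e$.

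For (c), we use the Lee--Yang theorem for the classical Heisenberg ferromagnet \cite{SuzukiFisher,Dunlop}. It states that the partition function is nonzero if the fields along one axis have positive real parts and the fields perpendicular to that axis are real. By Hurwitz's theorem, the even entire function $\langle e^{t\tau(f)}\rangle$ then has only imaginary zeros $\pm{\rm i}t_n$. Being of exponential type, it equals $\prod_n(1+t^2/t_n^2)$ with $\sum_nt_n^{-2}=\chi(f)/2$. This gives (c), as in Ref.\ \cite{Newman}.
\end{proof}

\subsection{Random paths}

We use the standard random path expansion \cite{BFS,LeesTaggi}. Expanding the exponential places $\nu_e$ labeled \emph{links} on each bond, with weight $K_e^{\nu_e}/\nu_e!$. Integrating a spin that meets $2d$ links sums over all pairings of their ends, with weight $1/(2d+1)!!$ each. The links then form closed \emph{loops} and open \emph{paths} that start and end with ghost links. A loop takes one of three colors, the spin components, and so has weight 3. Paths have color 1. The normalized weights define a probability $\Prob$.

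Let $l_e^\alpha$ count the loop links of color $\alpha$ on $e$, and let $n_e=\nu_e-l_e^1-l_e^2-l_e^3$ count the path links. If the ghost bonds are given different directions, each path acquires the scalar product of the directions at its ends. Suppose that the total field is $h+f$, and let $N_f$ count the paths with both ends on the ghost bonds of $f$. Replacing the direction of these bonds by $\mathbf e_1+t\mathbf e_2$ gives $\langle e^{t\tau(f)}\rangle=\E(1+t^2)^{N_f}$. Hence
\begin{equation}
\chi(f)=2\,\E N_f .
\label{eq:chiN}
\end{equation}

Now orient each path by a fair coin. Let $\mathcal F$ record the link numbers, the loops, and the orientation of every path link, but not the pairings of the path links. Let $n_{i\to j}$ count the path links directed from $i$ to $j$. Let $d_i$ be the number of path links arriving at $i$, which equals the number leaving it. On the sites with $d_i>0$, define $M_{ij}=d_i\delta_{ij}-n_{i\to j}$. Extending a function $u$ by zero to all other sites and to the ghost, we have
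\begin{equation}
\mathcal E(u):=u\cdot Mu=\tfrac12\sum_en_e(\nabla_eu)^2,
\end{equation}
where $\nabla_eu=u_j-u_i$ and the sum includes ghost bonds. This form is positive definite because every path reaches the ghost.

\begin{lemma}\label{lem:green}
Select, as a function of $\mathcal F$, $a_i$ of the ghost links arriving at each site $i$ and $b_i$ of those leaving it. Suppose that $\sum_i(a_i+b_i)|u_i|\le\Xi\,\mathcal E(u)^{1/2}$ for all $u$. Given $\mathcal F$, the expected number of paths with both ends selected is $a\cdot M^{-1}b\le\Xi^2$.
\end{lemma}

This is a relative of the BEST theorem on Euler tours \cite{BEST}. The conditioning and the determinant argument are adapted from the proof of order in the clean quantum ferromagnet \cite{OAIquantum}.

\begin{proof}
Given $\mathcal F$, all remaining pairings have equal weight. They are independent uniform bijections from the arriving to the leaving links at each site, conditioned on forming no cycle.

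Let $\Pi$ be the block-diagonal 0--1 matrix of the unconditioned bijections, and let $\bar\Pi$ be its mean. Within a block, a minor of order at least two has mean zero by antisymmetry. The corresponding minor of $\bar\Pi$ vanishes too, because the block has rank one. By independence, the mean of every minor of $\Pi$ equals that minor of $\bar\Pi$.

Let $I$ be the set of non-ghost path links, $\alpha$ a ghost link arriving at $i$, and $\omega$ one leaving $j$. Then
\begin{equation}
\det(1-\Pi_{II})=\mathbf 1[\text{no cycle}],\qquad
\det\begin{pmatrix}\Pi_{\alpha\omega}&-\Pi_{\alpha I}\\ \Pi_{I\omega}&1-\Pi_{II}\end{pmatrix}
=\mathbf 1[\text{no cycle, and }\alpha\text{ leads to }\omega].
\end{equation}
Indeed, the rows of a cycle sum to zero. Without cycles, $\Pi_{II}$ is nilpotent, and the Schur complement follows the path from $\alpha$. Both determinants are linear combinations of minors of $\Pi$. The conditional probability that $\alpha$ leads to $\omega$ is therefore
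\[
\bar\Pi_{\alpha\omega}+\bar\Pi_{\alpha I}(1-\bar\Pi_{II})^{-1}\bar\Pi_{I\omega}.
\]
This is the probability that a random walk from $i$, choosing uniformly among the leaving links, exits through $\omega$. It equals $(M^{-1})_{ij}$.

Finally, $u=M^{-1}b$ satisfies $\mathcal E(u)=b\cdot u\le\Xi\,\mathcal E(u)^{1/2}$. Thus $a\cdot u\le\Xi\,\mathcal E(u)^{1/2}\le\Xi^2$.
\end{proof}

\subsection{Spin stiffness}

Consider a graph without fields and with $K_e\le\kappa$. Orient the bonds and assign a vector $\mathbf v_e$ to each. Write $\hat v\,\mathbf s=\mathbf v\times\mathbf s$ and $\|\mathbf v\|^2=\sum_e|\mathbf v_e|^2$. Let $Z[\mathbf v]$ be the partition function with couplings $K_e\,\s_i\cdot e^{\hat v_e}\s_j$, normalized to $Z[0]=1$. In the loop expansion, each factor 3 is replaced by the trace of a rotation. Hence $Z[\mathbf v]\le1$.

With $W_n(\mathbf v)=\sum_eK_e\,\s_i\cdot\hat v_e^{\,n}\s_j$, the stiffness is the quadratic form
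\[
Q(\mathbf v)=-\partial_t^2Z[t\mathbf v]\big|_{t=0}=-\langle W_1^2+W_2\rangle .
\]
Since $Z$ is maximal at zero and $|W_2|\le\kappa\|\mathbf v\|^2$,
\begin{equation}
0\le Q(\mathbf v)\le\kappa\|\mathbf v\|^2,\qquad \langle W_1(\mathbf v)^2\rangle\le\kappa\|\mathbf v\|^2 .
\label{eq:dia}
\end{equation}
The next lemma exploits the fact that rotations do not commute. This idea is due to Ref.\ \cite{OAIplanar}. We need a quantitative form that applies beyond the square lattice.

\begin{lemma}\label{lem:stiff}
Let $\bm\theta_i\in\mathbb R^3$ be a centered Gaussian field independent of the spins, with expectation $\E_\theta$. For $e=ij$, put $\mathbf v_e=\bm\theta_j-\bm\theta_i$, $\mathbf b_e=\frac12\bm\theta_i\times\bm\theta_j$, $\Gamma_{ee'}=\E_\theta\,\mathbf v_e\otimes\mathbf v_{e'}$, and $s_e=\E_\theta|\mathbf v_e|^2$. Then, with the Frobenius norm for $\Gamma_{ee'}$,
\begin{equation}
Q(\E_\theta\mathbf b)\le\kappa^2\sum_{e,e'}|\Gamma_{ee'}|^2+C\kappa\,\max_es_e\sum_es_e .
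\end{equation}
\end{lemma}

\begin{proof}
The substitution $\s_i\to e^{-t\hat\theta_i}\s_i$ turns $e^{t\hat v_e}$ into $\exp[t^2\hat b_e+O(t^3)]$. Hence $Z[t\mathbf v]=1-\frac12t^4Q(\mathbf b)+O(t^5)$. Comparing fourth derivatives gives
\begin{equation}
-12\,Q(\mathbf b)=\langle W_1^4+6W_1^2W_2+3W_2^2+4W_1W_3+W_4\rangle ,
\label{eq:four}
\end{equation}
where all $W_n$ are evaluated at $\mathbf v$.

Write $\mathbf v=\sum_n\xi_n\mathbf v^{(n)}$ with independent standard normal $\xi_n$. Then $W_1=X\cdot\xi$ and $W_2=\xi\cdot Y\xi$, with a spin-dependent vector $X$ and symmetric matrix $Y$. By Wick's theorem, the first three terms in (\ref{eq:four}) have Gaussian average
\[
3(|X|^2+{\rm tr}\,Y)^2+6\,{\rm tr}\,Y^2+12\,X\cdot YX\ \ge\ 12\,W_2(\mathbf V)\ \ge\ -12\kappa\|\mathbf V\|^2,
\]
where $\mathbf V=\sum_nX_n\mathbf v^{(n)}$. Each component of $\mathbf V_e$ is $W_1$ evaluated on the corresponding row of $\Gamma$. Thus (\ref{eq:dia}) gives $\langle\|\mathbf V\|^2\rangle\le\kappa\sum|\Gamma_{ee'}|^2$.

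Since $\hat v^3=-|\mathbf v|^2\hat v$, we have $W_3(\mathbf v)=-W_1(|\mathbf v|^2\mathbf v)$. By (\ref{eq:dia}), $|\langle W_1W_3\rangle|\le\kappa\|\mathbf v\|(\sum_e|\mathbf v_e|^6)^{1/2}$. Also $|W_4|\le\kappa\sum_e|\mathbf v_e|^4$. Both bounds have Gaussian average at most $C\kappa\max s_e\sum s_e$. Finally, $Q(\E_\theta\mathbf b)\le\E_\theta Q(\mathbf b)$ because $Q$ is convex.
\end{proof}

\section{Results}
\label{sec:results}

\begin{theorem}
Fix $q_0>q_*$. There are constants $c,C,\delta_0>0$, depending only on $q_0$ and the exchange interactions, with the following properties.

(a) If $q\ge q_0$, $0<\delta\le1$, and $T\le c/\ln^2(2/\delta)$, then $\liminf_L\psi_L\ge c$.

(b) For any $q$, the system is disordered if $0<\delta\le\delta_0$ and $T\ge C/\sqrt{\ln(1/\delta)}$. For $\delta=0$, it is disordered at all $T>0$.
\end{theorem}

We first draw the consequences for $x_c$ and then prove the two parts.

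\subsection{Critical Ga concentration}

At $x=12/w$, Eq.\ (\ref{eq:occ}) gives $\delta=0$ and $q=2-2/w$. This value exceeds $q_*$ exactly when $w>w_*$. In that case, part (a) applies to every $x<12/w$, with $q_0=2-2/w$. Therefore
\begin{equation}
x_c=12/w\qquad(w_*<w\le2).
\end{equation}

For $w<w_*$, both kinds of layers are subcritical when $x$ is near $12/w$. Their mean cluster sizes are then bounded by a constant $\bar n$ \cite{AB}. An infinite self-avoiding path must pass through infinitely many $12k$ sites. By the BK inequality \cite{Grimmett}, the expected number of sequences of $k$ such sites, linked to the origin by disjoint paths within layers, is at most $(C\bar n\delta)^k$. For small $\delta$, there is thus no infinite cluster and no order. Hence $x_c<12/w$ strictly, and $w_*$ is the exact dividing weight.

An infinite cluster in either layer requires an infinite cluster on its triangular lattice of $2a$ or $2b$ sites. Thus $q_*\ge1/2$ and $w_*\ge4/3$. The published numerical value $q_d=0.5851(4)$ \cite{Marck} gives $w_*\le2/(2-q_d)\approx1.414$. This accounts for the value of about 1.4 seen in Ref.\ \cite{Sowadski}.

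\subsection{Upper bound on the ordering temperature}

We use Wolff clusters, in which a bond is open with probability $1-\exp[-2K_e\max(\sigma_i^1\sigma_j^1,0)]$. The magnetization $m_i$ is at most the probability that $i$ is connected to a frozen spin. On any finite graph, freezing more spins along $\mathbf e_1$ raises the probability of every increasing event of the open bonds (Ref.\ \cite{CC}, in the form of Lemma 2.1 of Ref.\ \cite{Li}). The reduction to a stiffness follows Refs.\ \cite{Chayes,Li}.

Label the unit cells of a layer by $\mathbf r\in\mathbb Z^2$, with the maximum norm, and let $\kappa=J_{\max}/T$.

\begin{lemma}\label{lem:annulus}
Take an isolated layer with any dilution, and freeze all spins outside the annulus $\ell<|\mathbf r|<4\ell$. For large $\ell$, open bonds cross the annulus with probability at most $C(\kappa+\kappa^2)/\ln\ell$.
\end{lemma}

\begin{proof}
Let $N_\times$ count the random paths joining the inner and outer frozen regions. Reversing all clusters attached to the inner region shows that the probability of no crossing is the ratio of the partition functions with opposite and with equal boundary directions. This ratio is $\E(-1)^{N_\times}$. The crossing probability is therefore at most $2\E N_\times$.

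Put $N=10\ell$. Choose a fixed smooth function $F$ on $\mathbb R^2$ that equals 1 for $|\mathbf r|\le0.2$ and 0 for $|\mathbf r|\ge0.3$. Set $a_e=F(\mathbf r_j/N)-F(\mathbf r_i/N)$. Merge all frozen spins into one freely rotating spin $\s_g$. The twist $ta\,\mathbf e_3$ affects only the crossing paths, and multiplies each by $1-(1-\cos t)[1-(\s_g\cdot\mathbf e_3)^2]$. Hence $Q(a\mathbf e_3)=\frac23\E N_\times$.

Let $\Delta_e=\mathbf r_j-\mathbf r_i$. Let $\rho_0$ be a smooth function supported in $0.15<|\mathbf r|<0.35$ that equals 1 on the support of $\nabla F$. Then $\partial_\mu F=u_+^2-u_-^2$ with $u_\pm=(\rho_0\pm\partial_\mu F)/2$. Thus $a_e$ is, up to $O(N^{-2})$, a signed sum of four expressions
\begin{equation}
u_i^2\,\Delta_e^\mu/N,\qquad u_i=u(\mathbf r_i/N),\quad\mu\in\{1,2\}.
\label{eq:form}
\end{equation}
There are $O(N^2)$ bonds, so errors of size $O(N^{-2})$ have stiffness $O(\kappa/N^2)$ by (\ref{eq:dia}). As $\sqrt Q$ is a seminorm, it suffices to bound the stiffness of (\ref{eq:form}).

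Take $\bm\theta=({\rm Re}\,\zeta,{\rm Im}\,\zeta,0)$ with
\[
\zeta_i=u_i\sum_{\mathbf k}\sqrt{c_{\mathbf k}}\;\xi_{\mathbf k}\,e^{2\pi{\rm i}\mathbf k\cdot\mathbf r_i/N},\qquad c_{\mathbf k}=\gamma|\mathbf k|^{-3}.
\]
The $\xi_{\mathbf k}$ are independent standard complex normal variables, and the sum runs over $\mathbf k\in\mathbb Z^2$ with $|\mathbf k|\le\sqrt N$ and $k_\mu>0$. We fix $\gamma$ by $\pi\sum c_{\mathbf k}k_\mu=1$, so that $\gamma\le C/\ln N$. The field vanishes on the frozen sites. The other component of $\sum c_{\mathbf k}\mathbf k$ is zero by symmetry, and therefore
\[
\E_\theta\mathbf b_e=\tfrac12u_iu_j\sum_{\mathbf k}c_{\mathbf k}\sin(2\pi\mathbf k\cdot\Delta_e/N)\,\mathbf e_3
=[u_i^2\Delta_e^\mu/N+O(N^{-2})]\,\mathbf e_3 .
\]

Taking the difference of $\zeta$ along $e$ multiplies mode $\mathbf k$ by $u_j(e^{2\pi{\rm i}\mathbf k\cdot\Delta_e/N}-1)+(u_j-u_i)$ in place of $u_i$. Each of these two terms is $O(|\mathbf k|/N)$. Within one translation class of bonds, each is also a function of the bond times a function of $\mathbf k$. Parseval's identity on the $N\times N$ square then gives
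\[
\sum_{e,e'}|\Gamma_{ee'}|^2\le C\sum_{\mathbf k}c_{\mathbf k}^2|\mathbf k|^4\le\frac C{\ln N},\qquad
s_e\le\frac C{N^2}\sum_{\mathbf k}c_{\mathbf k}|\mathbf k|^2\le CN^{-3/2}.
\]
Lemma \ref{lem:stiff} completes the proof.
\end{proof}

\begin{proof}[Proof of part (b)]
Divide every layer into squares of $\ell\times\ell$ cells. The neighborhood of a square consists of the sites within $5\ell$ cells of its center, in its layer and in the two adjacent $12k$ planes. Call the square \emph{active} if its neighborhood contains an occupied $12k$ site, or if open bonds cross the annulus around its center.

Take $k$ squares with disjoint neighborhoods inside $\Lambda$. Given the disorder, freeze all spins outside the annuli of those squares that have no occupied $12k$ site nearby. This raises the probability that all these annuli are crossed, and it makes the crossings independent. After the disorder average, all $k$ squares are active with probability at most
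\begin{equation}
[\,C\ell^2\delta+C(\kappa+\kappa^2)/\ln\ell\,]^k .
\label{eq:peierls}
\end{equation}

An open path can leave the neighborhood of a square only through a $12k$ site or by crossing the annulus. An open path from $i$ to a frozen spin at distance $D$ therefore produces a self-avoiding chain of $n\ge cD/\ell-C$ active squares with bounded steps. There are at most $C^n$ such chains, and each contains at least $cn$ squares with disjoint neighborhoods. If the bracket in (\ref{eq:peierls}) is below a sufficiently small constant, $[\epsilon_im_i]_{\rm dis}$ decays exponentially in $D$, and $\psi_L\to0$.

For small $\delta>0$, the choice $\ell=\lceil\delta^{-1/3}\rceil$ achieves this whenever $\kappa\le c\sqrt{\ln(1/\delta)}$. For $\delta=0$ and any $T>0$, a large enough $\ell$ does.
\end{proof}

\subsection{Lower bound on the ordering temperature}

The proof of part (a) is a bootstrap. Small transverse fluctuations imply that most bonds carry many path links. Many path links make the matrix $M$ a good conductor. By Lemma \ref{lem:green}, this makes the transverse fluctuations smaller still. The use of sparse test fields is inspired by the sparse pins of Ref.\ \cite{OAIquantum}.

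The geometric input is the following lemma, proved in the Appendix. We call the points $z\in\mathbb Z^3$ of a coarse lattice \emph{blocks}.

\begin{lemma}\label{lem:net}
Let $q\ge q_0>q_*$, $\delta>0$, and $p_0>0$. Put $\ell=\lceil C_1/\delta\rceil$ with $C_1$ sufficiently large, depending on $q_0$ and $p_0$. Using auxiliary randomness, one can label each block as sound or unsound, and assign a connected graph $G_z$ of occupied sites and bonds to each sound block, such that:

(i) $G_z$ has at least $c\ell^2$ sites and lies in a fixed region of at most $C\ell^2$ sites. No site is in more than $C_0$ regions.

(ii) With unit resistors on its bonds, the resistance between any two sites of $G_z$ is at most $R=C\ln\ell$.

(iii) The graphs of nearest-neighbor sound blocks share a site.

(iv) All blocks of a given finite set $A$ are unsound with probability at most $p_0^{|A|}$.

The constants $c,C,C_0$ depend only on $q_0$.
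\end{lemma}

\emph{Step 1: Hierarchy.} Fix an integer $\lambda$ so large that $\rho=30/(\lambda-4)^2$ satisfies $\rho\lambda^{3/2}\le1/4$. Tile the octant of blocks $\mathbb N^3$ by nested cubes of side $\lambda^k$, the \emph{boxes} of level $k$. A box of level $k\ge1$ has $\lambda^3$ children. It is unsound if at least two children are unsound.

Call a set of blocks \emph{sparse} if each box of level $k$ contains at most $2^k$ of them. By descending to two unsound children at every level, we find in an unsound box of level $k$ a sparse set of $2^k$ unsound blocks. There are at most $\lambda^{6\cdot2^k}$ candidates for this set. Hence
\begin{equation}
\text{a box of level $k$ is unsound with probability at most }(\lambda^6p_0)^{2^k}.
\label{eq:tree}
\end{equation}
Call a box \emph{admissible} if it and all boxes containing it are sound. We fix $p_0$ so that each block is admissible with probability at least $1/2$.

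From now on, the disorder is fixed and $\Lambda$ is any finite volume. In addition to the frozen boundary, we allow a field $h\ge h_0\ge0$ on $\Lambda$. A \emph{test field} is $f=\sum_{z\in A}\mathbf 1_{i_z}$, where $A$ is a nonempty sparse set of admissible blocks and $i_z\in G_z\cap\Lambda$. Define
\begin{equation}
\mathcal X(h_0)=\sup_{h\ge h_0,\ f}\ \frac{\chi_{h+f}(f)}{|A|},\qquad \eta=\frac{c_1}{\ln\ell},
\end{equation}
where the subscript specifies the applied field and $c_1$ is a small constant. Steps 2 to 4 show that, for large $\ell$ and $T\le c/\ln^2\ell$,
\begin{equation}
\mathcal X(h_0)\le\eta\quad\Longrightarrow\quad\mathcal X(h_0)\le\eta/2 .
\label{eq:boot}
\end{equation}

\emph{Step 2: Weak blocks are rare.} Call an admissible block \emph{weak} if some bond of $G_z$ with an end in $\Lambda$ has $n_e\le K_e/4$. Assume $\mathcal X(h_0)\le\eta$. We claim that, for every field $h\ge h_0$ and every sparse set $A$ of admissible blocks,
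\begin{equation}
\Prob(\text{all blocks of $A$ are weak})\le\ell^{-|A|}.
\label{eq:weak}
\end{equation}

A bond with $n_e\le K_e/4$ has one of four defects: either $\nu_e\le K_e/2$, or $l_e^\alpha\ge K_e/12$ for some color $\alpha$. Consider $n$ distinct bonds $e_z\in G_z$, indexed by a subset of $A$, that all have the same defect. Put $t=1/(24\eta)$. The assumption on $T$ ensures $t\le K_e$.

For the first defect, let $Z'$ be the partition function with the couplings of these bonds halved. Jensen's inequality and Lemma \ref{lem:ineq}(b) give $\E\prod2^{-\nu_e}=Z'/Z\le\prod e^{1-K_e/2}$. By Markov's inequality, the defect occurs on all $n$ bonds with probability at most $\prod e^{1-K_e/7}$.

For the other defects, we may take $\alpha=2$, since loop colors are exchangeable. Ghost bonds carry no loops, so both ends $i_z,j_z$ of each bond lie in $\Lambda$. Let $f'=\sum\mathbf 1_{i_z}$. Then
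\[
\E\prod(1+t/K_e)^{l_e^2}=\big\langle e^{t\sum\tau_{i_z}\tau_{j_z}}\big\rangle_h
\le e^{2n}\big\langle e^{t\sum|\tau_{i_z}|}\big\rangle_{h+f'}
\le(2e^2)^n\big\langle e^{t\tau(f')}\big\rangle_{h+f'}
\le(2e^2e^{t^2\eta/2})^n .
\]
The first inequality bounds the ratio of the two Gibbs densities. The second sums over the signs of the $\tau_{i_z}$ and uses the positivity of their moments. The third is Lemma \ref{lem:ineq}(c). Since $(1+t/K_e)^{K_e/12}\ge e^{t/24}$, the defect occurs on all $n$ bonds with probability at most $(2e^2e^{-1/(1152\eta)})^n$.

In every case, the probability is at most $(Ce^{-c/\eta})^n$. If all blocks of $A$ are weak, choose a defective bond and its defect in each block. There are at most $(C\ell^2)^{|A|}$ choices, and each contains at least $|A|/(4C_0)$ distinct bonds with a common defect. This proves (\ref{eq:weak}) for small $c_1$ and large $\ell$.

Call an admissible box of higher level weak if it has at least two weak children. Call a box \emph{good} if it is admissible and not weak. A good box has at most two children that are not good. Call a block \emph{anchored} if it and all boxes containing it are good. The counting that led to (\ref{eq:tree}) shows that an admissible block fails to be anchored with probability at most
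\begin{equation}
\sum_{k\ge0}(\lambda^6/\ell)^{2^k}\le C/\ell .
\label{eq:anch}
\end{equation}

\emph{Step 3: Anchored blocks have small resistance to the boundary.} Let $u$ vanish outside $\Lambda$. For a good block, put $D_z^2=\sum_{e\in G_z}(\nabla_eu)^2$, and let $u_z$ be the value of $u$ at a reference site of $G_z$. By Lemma \ref{lem:net}(ii), $u$ varies by at most $\sqrt R\,D_z$ on $G_z$. Since good blocks are not weak,
\begin{equation}
\sum_{z\ \rm good}D_z^2\le CT\,\mathcal E(u).
\label{eq:DE}
\end{equation}
Let $D(B)$ be the sum of $D_z$ over the good blocks in a box $B$.

Label the children of a good box $B$ by three coordinates. Call a value of a coordinate \emph{clean} if no child that fails to be good has this value. Define $u_B$ recursively as the average over the children with three clean coordinates. We claim that face-adjacent good boxes of level $k$ satisfy
\begin{equation}
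|u_B-u_{B'}|\le\rho^k\sqrt R\,[D(B)+D(B')].
\label{eq:adj}
\end{equation}
For $k=0$, this follows from Lemma \ref{lem:net}(iii).

For the induction, let $B$ and $B'$ be adjacent along the first axis. Independently and uniformly, choose a clean child $(a_1,a_2,a_3)$ of $B$, a clean child $(a_1',a_2',a_3')$ of $B'$, and values $a_2'',a_3''$ that are clean in both. Join the two children by the five straight segments
\[
(a_1,a_2,a_3)\to(a_1,a_2'',a_3)\to(a_1,a_2'',a_3'')\to(a_1',a_2'',a_3'')\to(a_1',a_2'',a_3')\to(a_1',a_2',a_3').
\]
These segments meet only good children. The two fixed coordinates of each segment are independent and uniform on at least $\lambda-4$ values. A given pair of adjacent children is thus used at most $5/(\lambda-4)^2$ times on average. Each child belongs to at most six pairs, which proves (\ref{eq:adj}).

Let $B_0=\{z\}\subset B_1\subset\cdots$ be the boxes containing an anchored block. A cubic grid stays connected when two vertices are removed. We can therefore join $B_k$ to any clean child of $B_{k+1}$ by a self-avoiding path of good children, and (\ref{eq:adj}) gives
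\[
|u_{B_k}-u_{B_{k+1}}|\le6\rho^k\sqrt R\,D(B_{k+1}).
\]
Moreover, $u_{B_k}\to0$, because $u$ has finite support and each block has weight at most $(\lambda-2)^{-3k}$ in the average. A box of level $k$ has $\lambda^{3k}$ blocks. Summing over $k$ and using the Cauchy--Schwarz inequality, we obtain for all $i\in G_z$
\begin{equation}
|u_i|\le C\sqrt R\,\sum_{k\ge0}4^{-k}\Big(\sum_{z'\in B_k\ \rm good}D_{z'}^2\Big)^{1/2}.
\label{eq:point}
\end{equation}

\emph{Step 4: Closing the bootstrap.} Take a test field $f$ and work in the field $h+f\ge h_0$. Treat each term of $f$ as a separate ghost bond of unit strength, with $g_z$ links. The first two factorial moments of $g_z$ are moments of $\sigma^1_{i_z}$, so $\E g_z^2\le2$. By (\ref{eq:anch}) and the Cauchy--Schwarz inequality, the paths with an end at a block that is not anchored contribute at most $C|A|\ell^{-1/2}$ to $\E N_f$.

For the other paths, select the $f$ links of the anchored blocks. This selection depends only on $\mathcal F$. Put $g(B)=\sum_{z\in A\cap B}g_z$. By (\ref{eq:DE}) and (\ref{eq:point}), the hypothesis of Lemma \ref{lem:green} holds with
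\[
\Xi=C\sqrt{RT}\,\sum_{k\ge0}4^{-k}\Big(\sum_{B\text{ of level }k}g(B)^2\Big)^{1/2}.
\]
Sparseness gives $\E\sum_Bg(B)^2\le2\sum_B|A\cap B|^2\le2^{k+1}|A|$. Minkowski's inequality then yields $\E\,\Xi^2\le CRT|A|$. With (\ref{eq:chiN}), we arrive at
\begin{equation}
\chi_{h+f}(f)\le C|A|\,(\ell^{-1/2}+T\ln\ell).
\end{equation}
This is at most $\eta|A|/2$ if $\ell$ is large and $T\le c/\ln^2\ell$, which proves (\ref{eq:boot}).

\emph{Step 5: Removing the field.} Since $f\le C_0$, the Ward identity (\ref{eq:ward}) gives $\mathcal X(h_0)\le C_0/h_0$. Thus $\mathcal X(h_0)\le\eta/2$ for large $h_0$. Lowering $h_0$ by at most $\ln2/(2|\Lambda|)$ changes the Gibbs density by at most a factor of 2, so it at most doubles $\mathcal X$. Applying (\ref{eq:boot}) after each such step, we reach $\mathcal X(0)\le\eta/2$.

Now take $A=\{z\}$ with $z$ admissible, and remove the unit test field at the cost of a factor $e^2$. In zero field, we get $\langle\tau_i^2\rangle\le e^2\eta/2$ for every $i\in G_z\cap\Lambda$. For large $\ell$, Lemma \ref{lem:ineq}(a) gives $m_i\ge1/2$, uniformly in $\Lambda$.

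A block is admissible with probability at least $1/2$, and its graph then occupies a fixed fraction of its region. All other $m_i$ are nonnegative. Averaging over lattice translations of the construction gives $\liminf_L\psi_L\ge c$. Since $\ln\ell\le C\ln(2/\delta)$, part (a) follows. \qed

\subsection{Critical behavior at $x_c$}

For $w>w_*$, we have $\delta=w(x_c-x)/12$, and the theorem gives Eq.\ (\ref{eq:main}). In particular,
\begin{equation}
\lim_{x\uparrow x_c}T_c(x)=0,\qquad
\phi=\lim_{x\uparrow x_c}\frac{\ln T_c(x)}{\ln(x_c-x)}=0 .
\end{equation}
No power law describes the asymptotic phase boundary.

The lower bound on the order parameter in part (a) does not depend on $\delta$. The low-temperature order parameter therefore stays above a positive constant for all $x<x_c$, whereas it vanishes at $x=x_c$ for every $T>0$. Both features distinguish this transition from the percolation scenario of Refs.\ \cite{Khairnar,Sowadski}.

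\section{Conclusions}
\label{sec:concl}

We have shown that the second regime found in Ref.\ \cite{Sowadski} is a crossover from three to two dimensions. It begins at the weight $w_*$, where the layers left after removing the $12k$ sublattice start to percolate. Beyond this weight, order persists exactly up to $x=12/w$, and $T_c$ vanishes logarithmically. The proofs also allow unequal occupations of the other four sublattices. Part (b) needs no condition on them, and part (a) holds if each is at least $q_0$.

Our two bounds do not match. A heuristic argument suggests that the true behavior lies between them. The correlation length of a layer should grow as $\xi\sim e^{{\rm const}/T}$ \cite{Polyakov}, and the density of bridges between percolating layers is a power of $\delta$. Order should set in when an area $\xi^2$ contains of order one bridge, which gives $T_c\sim1/|\ln(x_c-x)|$. We have not proved this exponent, and we have not treated the borderline case $w=w_*$.

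The weights $w=1.2$ to $1.3$ that fit PbFe$_{12-x}$Ga$_x$O$_{19}$ are below $4/3$, so they provably lie in the first regime. For them, part (a) establishes order for $x<12(1-q_*)/(2-w)$, but we do not derive the percolation exponent at the end point. Observing the logarithmic law would require a substituent with a stronger $12k$ preference. Magnetic anisotropy, frustrating bonds, and any direct exchange between layers are absent from the model, and would limit the range of this law in a real material.

\appendix
\section{Details of the percolation construction}

Here we prove Lemma \ref{lem:net}. We use the layers whose threshold is $q_*$. Fix $q_*<q_1<q_0$, and generate the occupation of the sites outside the $12k$ sublattice in two independent rounds. The first has probability $q_1$, and the second has probability at least $q_0-q_1$. In a honeycomb layer, we keep only one first-round occupied member of each $4f_{\rm VI}$ pair. The first round is then supercritical site percolation on a planar periodic lattice with threefold symmetry. For such lattices, the vacant clusters on the matching lattice have exponentially decaying radii \cite{BR,AB}. Large rectangles of fixed shape are therefore crossed with probability tending to one.

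Divide each layer into large squares of fixed size, indexed by $\mathbb Z^2$. Declare a bond between adjacent squares open if first-round occupied paths cross their union lengthwise and each of the two squares in the transverse direction. These events have a finite range of dependence and probability close to one. By Ref.\ \cite{LSS}, the open bonds contain an independent bond percolation whose parameter is as close to one as we wish. We choose this coupling independently in each layer.

For a block $z$, let $\mathcal C_z$ be the largest cluster of this independent percolation in the window $\ell(z_1,z_2)+[-\ell,\ell]^2$ of the layer numbered $z_3$. With probability tending to one as $\ell\to\infty$, it contains more than $4/5$ of the vertices of the window \cite{Grimmett}. We also use Abe's theorem \cite{Abe}: for supercritical bond percolation, the maximal effective resistance within the largest cluster of $[-\ell,\ell]^2$ is at most $C\ln\ell$, almost surely for all large $\ell$. Call $\mathcal C_z$ \emph{regular} if it has both properties.

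Replace each bond of $\mathcal C_z$ by its occupied crossing paths. By planarity, the paths belonging to bonds with a common vertex intersect. The resulting graph is connected and has at least $c\ell^2$ sites. Its resistances exceed those of $\mathcal C_z$ by at most a constant factor, because all pieces have bounded size and bounded overlap. Horizontally adjacent windows share at least half of their vertices, so their regular clusters meet.

Regular clusters of vertically adjacent blocks share more than $3/5$ of their horizontal positions. At each such position, the undiluted lattice contains a path of bounded length that joins the two graphs and has exactly two $12k$ sites. We can choose $c\ell^2$ of these paths to be disjoint. Given the first round, each is occupied by $12k$ ions and second-round ions with probability at least $c\delta^2$, independently of the others. At least one such bridge thus exists with probability at least $1-e^{-c\ell^2\delta^2}$.

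Call $z$ sound if $\mathcal C_z$ and the cluster of the block above it are regular and are joined by a bridge. Let $G_z$ be the graph built from $\mathcal C_z$ together with that bridge. Properties (i) to (iii) follow. Soundness has a bounded range of dependence on the lattice of blocks. Its probability tends to one as $C_1\to\infty$, uniformly in $\delta$. Every finite set of blocks contains a fixed fraction that are mutually independent, which gives (iv).

\end{document}
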